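\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gK}{\mathfrak{g}_K}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
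\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}

\title{Potential Sha in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$. Clark and Sharif constructed elements of order $P$ in the Shafarevich--Tate group of $E$ over extensions of degree $P$. We show that once the $P$th roots of unity are adjoined, the degree need not depend on $P$: the group $(\Z/P\Z)^{2r}$ embeds in $\Sha(L,E)$ for infinitely many extensions $L/K(\mu_P)$ whose degree is bounded in terms of $r$ and $[K:\Q]$ alone. We also show that for every odd $P$, infinitely many quadratic twists of $y^2=x^3-x$ over $\Q(\mu_{4P})$ have $(\Z/P\Z)^2$ as a direct summand of $\Sha$. The proofs rest on a reciprocity law which evaluates a Cassels--Tate pairing as the power residue symbol of a cyclotomic unit. All results are unconditional.
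\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation and conventions}
The letter $K$ always stands for a number field, $\gK$ for its absolute Galois group, and $E$ for an elliptic curve over $K$. We write $K_{\mathrm{ab}}$ for the largest subfield of $K$ which is abelian over $\Q$. The \textbf{Shafarevich--Tate group} $\Sha(K,E)$ consists of the classes in $H^1(K,E)$ that vanish at every place. If $L$ is a finite product of extensions of $K$, then $\Sha(L,E)$ is the sum of the groups attached to the factors.

Cohomology of schemes is \'etale cohomology, and a bar denotes base change to an algebraic closure. Several formulas contain a sign $\pm$ that depends on conventions. These signs play no role.

\subsection{Statement of the main results}

\begin{theorem}\label{MT1}
There is an absolute constant $c$ with the following property. Let $E_{/K}$ be any elliptic curve and let $P$ and $r$ be any positive integers. Then there are infinitely many field extensions $L/K(\mu_P)$ with
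\[ [L:K(\mu_P)]\le c\cdot 144^r\,[K:\Q] \]
such that $\Sha(L,E)$ contains a subgroup isomorphic to $(\Z/P\Z)^{2r}$.
\end{theorem}

\begin{theorem}\label{MT2}
Let $P>1$ be odd. Suppose that $\mu_{4P}\subset K$ and that $[K:K_{\mathrm{ab}}]$ is prime to $P$. If $E_{/K}$ has a rational point of order $2$, then there are infinitely many cyclic quartic extensions $L/K$ such that $(\Z/P\Z)^2$ is a direct summand of $\Sha(L,E)$.
\end{theorem}

\begin{theorem}\label{MT3}
Let $P$ and $K$ be as in Theorem \ref{MT2}; for instance $K=\Q(\mu_{4P})$. There are infinitely many classes $d\in K^\times/K^{\times2}$, all of the form $d=s^P-s^{-P}$ with $s\in K$, such that $(\Z/P\Z)^2$ is a direct summand of the Shafarevich--Tate group over $K$ of the elliptic curve
\[ dy^2=x^3-x. \]
\end{theorem}

\subsection{Discussion of the results}
One expects that every elliptic curve over every number field has quadratic twists with elements of any given order in $\Sha$; see \cite[Conj.~1.1]{BKLS}. For powers of $2$ a great deal is known, by work of Smith \cite{Smith}. For large odd primes very little is known. Over $\Q$, the $p$-torsion of $\Sha$ is unbounded for $p=2,3,5,7,13$ \cite{Bolling, CasselsVI, Fisher, Matsuno07}, but it is open whether infinitely many primes occur at all \cite[\S1]{BC}.

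To reach an arbitrary prime $p$ one enlarges the ground field, and this has been done in two ways. The first is to pass to a field over which the curve has an isogeny of degree $p$, as in Kloosterman \cite{Kloosterman} and Bhargava, Klagsbrun, Lemke Oliver and Shnidman \cite{BKLS}. The second is a kind of genus theory in an extension of degree divisible by $p$. It goes back to Clark \cite{Clark}. Clark and Sharif \cite[Thm.~3]{CS} proved by this method that, for any $E_{/K}$ and any $P$, the number of elements of order $P$ in $\Sha(L,E)$ is unbounded as $L/K$ ranges over extensions of degree $P$. Matsuno \cite{Matsuno09}, Creutz \cite{Creutz}, and Ouyang and Xie \cite{OX} obtained versions for a fixed cyclic field and for abelian varieties. For a given curve with surjective mod $p$ Galois representation, either method needs an extension of degree at least $p$, even over $K(\mu_p)$.

Clark and Sharif asked whether their theorem is optimal. Theorem \ref{MT1} shows that for any fixed number of elements the degree $P$ is far from necessary: over $K(\mu_P)$ it can be replaced by a constant. For example, let $E_{/\Q}$ be any elliptic curve and let $P>1$ be prime to $6$. Adjoining a point of order $2$ and applying Theorem \ref{MT2}, we find $(\Z/P\Z)^2$ in $\Sha(L,E)$ for infinitely many $L$ of degree at most $12$ over $\Q(\mu_{4P})$. Measured over $K$ itself, the degree in Theorem \ref{MT1} is $O(\varphi(P))$ for fixed $K$ and $r$, and this is $o(P)$ along a suitable sequence of $P$.

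The construction uses no isogeny of degree $P$ and no ramification of index $P$. As far as we know, it is the first to produce elements of arbitrary order in $\Sha$ of an elliptic curve over a number field without either of these.

Two things are not achieved here. We cannot dispense with the roots of unity, so the problem over $\Q$ remains open. And our degree grows with $r$, so we do not prove that $\Sha[p]$ is unbounded in a fixed degree less than $p$.

\subsection{Remarks on the method and its sources}
We construct a cyclic cover $Y\ra\PP^1$ of degree $3$ or $4$ which carries two unramified $E[n]$-torsors $\alpha$ and $\beta$. The genus of $Y$ grows with $n$, but the degree of the cover does not. Restricting the torsors to fibres gives Selmer classes. The main difficulty is to show that these do not come from rational points, since we have no control over the Mordell--Weil rank. We do this by computing their Cassels--Tate pairing.

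Several ingredients have a history. Our curves are variants of the hyperelliptic curves of Tautz, Top and Verberkmoes \cite{TTV}. Darmon \cite{Darmon} observed that the Jacobians of those curves are congruent to twists of the Legendre family, and $\alpha$ is an analogue of his congruence. Making Selmer classes from congruences is the visibility method of Cremona and Mazur \cite{CM}. Specializing unramified covers is a familiar way to make ideal classes \cite{GL}. Over function fields, homomorphisms from the $n$-torsion of a Jacobian to $E[n]$ give elements of $\Sha$ by a theorem of Milne \cite{Milne68}, which Biswas and Creutz \cite{BC} have recently exploited. Colliot-Th\'el\`ene and Poonen \cite{CP} constructed families in which a Cassels--Tate pairing is constant and nonzero; in our families it varies as an Artin symbol.

The operator $D$ of \S\ref{classes} is Kolyvagin's derivative. The appearance of cyclotomic units in expansions of Jacobi sums goes back to Kummer and Iwasawa; see \cite{IKY}. The use of $K$-theory to control one eigenspace of a class group is in the spirit of Kurihara \cite{Kurihara}.

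\subsection{Organization of the paper}
Section 2 computes the pairing in the fibres of an arbitrary map $Y\ra\PP^1$ with a totally ramified rational point. The answer is a single character of $\gK$. In Section 3 we construct $Y$, $\alpha$ and $\beta$, identify the character, and prove the three theorems. Section 4 lists some open problems.

\section{On the Cassels--Tate pairing in a pencil}
In this section $K$ is totally imaginary, $n>1$ is an integer, and $Y_{/K}$ is a smooth projective geometrically connected curve. Put
\[ R=\prod_{p\mid n}\Z_p,\qquad T=\prod_{p\mid n}T_pE. \]

\subsection{The character $\psi$}
Let $H=H^1(\overline Y,R)\otimes_RT$. This is a free $R$-module, and $H/nH=H^1(\overline Y,E[n])$. The cup product and the Weil pairing define a $\gK$-invariant pairing $\langle\ ,\ \rangle:H\times H\ra R$. It is a tensor product of two alternating forms, so it is symmetric and $\langle x,x\rangle\in2R$ for all $x$.

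Given $\alpha,\beta\in(H/nH)^{\gK}$, choose lifts $\tilde\alpha,\tilde\beta\in H$ and define
\begin{equation}\label{psidef}
\psi_{\alpha,\beta}(\sigma)=\Big\langle\frac{\sigma\tilde\alpha-\tilde\alpha}{n},\ \tilde\beta\Big\rangle\bmod n\qquad(\sigma\in\gK).
\end{equation}

\begin{lemma}\label{alt}
The map $\psi_{\alpha,\beta}:\gK\ra\Z/n\Z$ is a continuous homomorphism, independent of the lifts. It is bilinear and alternating in $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
The first argument in \eqref{psidef} is a cocycle with values in $H/nH$, well defined up to a coboundary. Pairing with the invariant class $\beta$ sends cocycles to homomorphisms and coboundaries to zero. Bilinearity is clear. If $\sigma\tilde\alpha=\tilde\alpha+nx$, invariance of the pairing gives $2\langle x,\tilde\alpha\rangle+n\langle x,x\rangle=0$. Hence $\langle x,\tilde\alpha\rangle\in nR$.
\end{proof}

\subsection{Cohomology of pairs}
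Let $Z\ra X$ be a morphism of schemes and $\cF$ a sheaf on $X$. We write $H^i(X,Z;\cF)$ for the cohomology of the mapping fibre of $R\Gamma(X,\cF)\ra R\Gamma(Z,\cF)$. These groups fit into the usual long exact sequence, are functorial for commutative squares, and admit cup products with classes on $X$. If $X'\ra X$ is finite and flat, the norm induces maps
\[ \Nm:H^i(X',Z\times_XX';\mu_n)\ra H^i(X,Z;\mu_n) \]
which commute with pullback.

Let $S$ be a finite set of primes of $K$ containing the divisors of $n$, and let $U=\Spec\OO_{K,S}$. Then
\[ H^i_c(U,\cF)=H^i\big(U,\textstyle\coprod_{v\in S}\Spec K_v;\cF\big). \]
We use the following standard facts \cite[II, \S\S1--3]{ADT}. There is an isomorphism $\inv:H^3_c(U,\mu_n)\cong\Z/n\Z$, compatible with norms from finite extensions. For a closed point $\qq\in U$ with residue field $\F_\qq$, the Gysin map $H^1(\F_\qq,\Z/n\Z)\ra H^3_c(U,\mu_n)$, followed by $\inv$, is evaluation at $\Frob_\qq$, up to a universal sign.

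\subsection{Specialization}
Let $z:Y\ra\PP^1$ be a finite morphism whose fibre over $0$ consists of a single point $o$, rational over $K$. By the Hochschild--Serre spectral sequence, each $\alpha\in(H/nH)^{\gK}$ comes from a unique class in $H^1(Y,E[n])$ vanishing at $o$. We denote this class again by $\alpha$. If $z_0\in K$ is not a branch point, the fibre over $z_0$ is $\Spec L$ for an \'etale $K$-algebra $L$. We write $\alpha(z_0)$ for the image of $\alpha$ in $H^1(L,E)$.

\begin{proposition}\label{pencil}
There are a finite set $S$ of primes of $K$, outside which every $\psi_{\alpha,\beta}$ is unramified, and neighbourhoods $\Omega_v\subset K_v$ of $0$ for $v\in S$, with the following property. Suppose $z_0\in K^\times$ is not a branch point and lies in every $\Omega_v$. Then every $\alpha(z_0)$ lies in $\Sha(L,E)$, and there are homomorphisms $\lambda_\beta:\Sha(L,E)\ra\Z/n\Z$ such that
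\[ \lambda_\beta(\alpha(z_0))=\pm\sum_{\qq\notin S}\max(0,-\ord_\qq z_0)\ \psi_{\alpha,\beta}(\Frob_\qq) \]
for all $\alpha,\beta\in(H/nH)^{\gK}$.
\end{proposition}

The map $\lambda_\beta$ is given by the usual \'etale description of the Cassels--Tate pairing with $\beta(z_0)$. We shall only use that it is a homomorphism.

\begin{proof}
\emph{Step 1: a class of degree three.} Choose $S$, containing the divisors of $n$, so large that the following hold over $U$. The curve $E$ extends to an abelian scheme $\cE$, and $Y$ to a smooth proper curve $\cY$. The map $z$ extends to a finite flat map $\cY\ra\PP^1_U$ whose fibre over the zero section is supported on the section $o$. Each of the finitely many classes $\alpha$ extends to a class in $H^1(\cY,\cE[n])$ vanishing along $o$.

Let $Z$ be an \'etale neighbourhood of $0$ in $\Af^1_K$, with a marked $K$-point above $0$, and put $Z'=Z\times_{\PP^1}Y$. As $Z$ shrinks, the limit of the $Z'$ is the henselization of $Y$ at $o$, which has the cohomology of $\Spec K$. So for small $Z$ every $\beta$ vanishes on $Z'$ and lifts to a class $\beta'\in H^1(\cY,Z';\cE[n])$. Let $\partial$ be the boundary map of
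\[ 0\ra\cE[n]\ra\cE[n^2]\ra\cE[n]\ra0, \]
and use the Weil pairing to form
\[ \Theta=\Nm(\partial\alpha\cup\beta')\in H^3(\PP^1_U,Z;\mu_n). \]

\emph{Step 2: $\Theta$ is supported at infinity.} We have $H^i(\Af^1_U,\mu_n)=H^i(U,\mu_n)$ and $\varinjlim_ZH^i(Z,\mu_n)=H^i(K,\mu_n)$. By the five lemma, restriction to the zero section is an isomorphism
\[ \varinjlim_ZH^3(\Af^1_U,Z;\mu_n)\cong H^3(U,\Spec K;\mu_n). \]
The image of $\Theta$ on the right is zero, because $\alpha$ vanishes on the fibre of $\cY$ over the zero section. After shrinking $Z$, therefore, $\Theta$ vanishes on $(\Af^1_U,Z)$. Since $Z$ maps into $\Af^1_U$, the class $\Theta$ comes from the cohomology of $\PP^1_U$ with supports in the section at infinity. By purity,
\[ \Theta=\psi'\cup[\infty]\qquad\text{for some }\psi'\in H^1(U,\Z/n\Z). \]

\emph{Step 3: identification of $\psi'$.} Let $\qq\notin S$ and $\F=\F_\qq$. Restrict $\Theta$ to
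\[ H^3(\PP^1_\F,\mu_n)=H^1(\F,H^2(\PP^1_{\overline\F},\mu_n))=\Z/n\Z. \]
The result is $\pm\psi'(\Frob_\qq)$. On the other hand, $H$ is unramified at $\qq$, and $H/nH=H^1(\cY_{\overline\F},\cE[n])$. Since $\alpha$ lifts to $H/n^2H$, the class $\partial\alpha$ vanishes on $\cY_{\overline\F}$. It thus lies in the subgroup $H^1(\F,H/nH)$ of $H^2(\cY_\F,\cE[n])$, where up to sign it is the cocycle $\sigma\mapsto(\sigma\tilde\alpha-\tilde\alpha)/n$. The norm identifies $H^2(\cY_{\overline\F},\mu_n)$ with $H^2(\PP^1_{\overline\F},\mu_n)$. Hence $\psi'=\pm\psi_{\alpha,\beta}$.

\emph{Step 4: the fibre over $z_0$.} For $v\in S$ the image of $Z(K_v)$ in $K_v$ contains a neighbourhood $\Omega_v$ of $0$. If $z_0$ lies in every $\Omega_v$, the section $z_0:U\ra\PP^1_U$ extends to a map of pairs
\[ (U,\textstyle\coprod_{v\in S}\Spec K_v)\ra(\PP^1_U,Z). \]
Let $U_L$ be the normalization of $U$ in $L$. We obtain also a map of pairs from $(U_L,\coprod_{w\mid S}\Spec L_w)$ to $(\cY,Z')$. So $\alpha$ pulls back to a class $\alpha_L\in H^1(U_L,\cE[n])$ which is trivial above $S$, and $\beta'$ pulls back to a class $\beta'_L\in H^1_c(U_L,\cE[n])$.

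The group $H^1(U_L,\cE)$ is the subgroup of $H^1(L,E)$ of classes trivial at all places not above $S$ \cite[II.5.5]{ADT}. Thus $\alpha(z_0)\in\Sha(L,E)\subset H^1(U_L,\cE)$. Define
\[ \lambda_\beta(\xi)=\inv(\partial\xi\cup\beta'_L), \]
where now $\partial:H^1(U_L,\cE)\ra H^2(U_L,\cE[n])$ is the boundary map of the Kummer sequence. It sends $\alpha(z_0)$ to $\partial\alpha_L$. The norm on $\mu_n$ from the fibre of $\cY$ over $z_0$ factors through its normalization $U_L$, as one checks at the generic point. Therefore
\[ \lambda_\beta(\alpha(z_0))=\inv(z_0^*\Theta)=\inv(\psi'\cup z_0^*[\infty]). \]
Finally, $z_0^*[\infty]$ is the class of the divisor of poles of $z_0$ on $U$.
\end{proof}

\subsection{Application to $\Sha$}

\begin{corollary}\label{appl}
Suppose that the order of $\psi_{\alpha,\beta}$ is divisible by $P$. For infinitely many primes $\qq$ there is $z_0\in K$ with $\ord_\qq z_0=-1$ such that $\alpha(z_0)$ and $\beta(z_0)$ generate a subgroup $\cA\subset\Sha(L,E)$ containing $(\Z/P\Z)^2$. If $P=n$, then $\cA\cong(\Z/n\Z)^2$ and $\cA$ is a direct summand.
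\end{corollary}

\begin{proof}
By the Chebotarev density theorem there are infinitely many $\qq\notin S$ for which $x=\psi_{\alpha,\beta}(\Frob_\qq)$ has order $P$. By the Chinese remainder theorem we can find $z_0$ in all the $\Omega_v$, not a branch point, with a simple pole at $\qq$ and no other pole. By Lemma \ref{alt} and Proposition \ref{pencil}, the homomorphism
\[ (\lambda_\alpha,\lambda_\beta):\Sha(L,E)\ra(\Z/n\Z)^2 \]
sends $\alpha(z_0)$ to $(0,\pm x)$ and $\beta(z_0)$ to $(\pm x,0)$. A finite abelian group contains a copy of each of its quotients, which proves the first claim. If $P=n$, the homomorphism restricts to an isomorphism on $\cA$, which proves the second.
\end{proof}

\section{Proofs of Theorems \ref{MT1}, \ref{MT2} and \ref{MT3}}
In \S\S\ref{curves}--\ref{units} we treat two cases in parallel.
\begin{itemize}
\item[(I)] Here $m=4$, the integer $n>1$ is odd, and $E$ is $w^2=x^3+Ax^2+Bx$. Put $e=-A/4$, $u_1=B/4$ and $u_2=B/4-e^2$.
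\item[(II)] Here $m=3$, the integer $n\ge8$ is a power of $2$, and $E$ is $w^2=(1-3x)^2+4tx^3$. Put $u_1=t+1$ and $u_2=t$, and assume that $u_1u_2$ is a square in $K$.
\end{itemize}
Case (II) is needed only for the $2$-part of Theorem \ref{MT1}. In both cases $u_1u_2\ne0$, since $E$ is smooth. We assume that $K$ contains a primitive $m$th root of unity $\omega$ and a primitive $n$th root of unity $\zeta$. We put $h=2$ if $u_1\ne u_2$, and $h=1$ otherwise. The latter happens only in case (I) with $A=0$.

\subsection{The curves}\label{curves}
Let $C$ be the smooth projective curve given by
\[ y^m=\frac{(u-u_1)(u-u_2)}{u}. \]
With $v=u-u_1u_2/u$ it has the model
\[ v^2=y^{2m}+2(u_1+u_2)y^m+(u_1-u_2)^2. \]
Substitution shows that the following formulas define a morphism $\pi:C\ra E$:
\[ \text{(I)}\ \ (x,w)=\Big(\frac{(y^2+e)^2}{y^2},\frac{v(y^2+e)}{y^3}\Big),\qquad\text{(II)}\ \ (x,w)=\Big(\frac{y}{(y+1)^2},\frac{v}{(y+1)^3}\Big). \]
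The degree of $\pi$ is $2h$ in case (I) and $2$ in case (II).

Choose $a,b\in K^\times$ with $a^2b^n=u_1u_2$. In case (I) take $b=u_1u_2$ and $a=b^{(1-n)/2}$, and in case (II) take $b=1$. Let $\phi:Y\ra C$ be the cover given by $u=az^n$. Thus $Y$ is the smooth projective curve
\begin{equation}\label{Ydef}
y^m=f(z),\qquad f(z)=\frac{(az^n-u_1)(az^n-u_2)}{az^n}.
\end{equation}
Since $m$ and $n$ are coprime, $z:Y\ra\PP^1$ is totally ramified over $0$, and Section 2 applies. For the same reason $\phi$ is totally ramified at the two points $u=0,\infty$ of $C$. It is unramified elsewhere.

The curve $Y$ has the $K$-automorphisms
\[ \rho(z,y)=(z,\omega y),\qquad\gamma(z,y)=(\zeta z,y),\qquad\iota(z,y)=(b/z,y). \]
Here $\rho$ commutes with $\gamma$ and $\iota$, while $\iota\gamma\iota=\gamma^{-1}$. Both $\rho$ and $\iota$ descend to $C$. The quotient $C/\iota$ is the $y$-line, so $\iota$ acts as $-1$ on $H^1(\overline C,R)$.

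Put $G=\langle\gamma\rangle$ and $\tau=\gamma-1$. Let $\Phi_m$ be the cyclotomic polynomial, and let $\OO=R[\rho]/(\Phi_m(\rho))$. The element $\delta=\rho-\rho^{-1}$ of $\OO$ satisfies $\delta^2=-m$. Let
\[ M\subset H^1(\overline Y,R),\qquad W\subset H^1(\overline C,R) \]
be the kernels of $\Phi_m(\rho)$. They are direct summands, since $m\in R^\times$.

\begin{lemma}\label{free}
The $\OO[G]$-module $M$ is free of rank $h$, and $\phi_*$ induces an isomorphism $M/\tau M\cong W$.
\end{lemma}

\begin{proof}
Work over the complex numbers. The cover $\phi$ is classified by an element of $H_1(C,\{u=0,\infty\};\Z/n\Z)$. For a suitable choice of generator of $G$, its boundary is the difference of the two points. Every such element is represented by an embedded arc: dragging an endpoint of an arc around a loop adds the class of that loop. So the cover is trivial outside a disc containing the two branch points. The preimage of the disc is a sphere with $n$ holes, and $Y$ is obtained by attaching to it $n$ copies of the complement of the disc. Hence $H_1(Y,\Z)\cong\Z[G]\otimes H_1(C,\Z)$, with $\phi_*$ the augmentation.

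This gives the second claim, and shows that $M$ is projective over $R[G]$. Since $\OO/R$ is \'etale, $M$ is projective over the semilocal ring $\OO[G]$. To find its rank, view $Y$ as a cover of the $u$-line with group $\langle\rho\rangle\times G$. A character of this group which is faithful on $\langle\rho\rangle$ defines a rank one local system, ramified exactly at the $h+2$ points $0,\infty,u_1,u_2$. Its $H^1$ has dimension $h$.
\end{proof}

\subsection{The classes}\label{classes}
Fix an $\OO[G]$-basis of $M$. Let $s_0:W\ra M$ be the $\OO$-linear section of $\phi_*$ whose image is the $\OO$-span of this basis, and put
\[ J=(1-\iota)s_0:W\ra M. \]
Then $\phi_*J=2$. For $x\in M$ we have $(1-\iota)\tau x=\tau(x+\gamma^{-1}\iota x)$, and $\phi_*$ kills $x+\gamma^{-1}\iota x$. Therefore
\[ (1-\iota)\tau M\subset\tau^2M. \]
For $\sigma\in\gK$ the map $\sigma s_0\sigma^{-1}-s_0$ has values in $\ker\phi_*=\tau M$, and $\sigma$ commutes with $\iota$. Since $W$ is free over $\OO$, we can write
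\begin{equation}\label{Qdef}
\sigma J\sigma^{-1}=J+\tau^2Q_\sigma
\end{equation}
with $Q_\sigma:W\ra M$ an $\OO$-linear map. Put $X_\sigma=\phi_*Q_\sigma\in\End_\OO(W)$.

Let $[\pi]\in H^1(\overline C,R)\otimes T$ be the pullback by $\pi$ of the tautological element of $H^1(\overline E,R)\otimes T$. It is $\gK$-invariant, and it lies in $W\otimes T$. Indeed $\pi\rho^2=-\pi$ in case (I), and $W=H^1(\overline C,R)$ in case (II). Put
\[ \NN=\sum_{j=0}^{n-1}\gamma^j,\qquad D=\sum_{j=0}^{n-1}j\gamma^j,\qquad\text{so that}\quad\tau D=n-\NN,\quad\tau^2D=n\tau. \]
We define
\[ \tilde\alpha=DJ[\pi],\qquad\tilde\beta=\delta\tilde\alpha \]
in $M\otimes T\subset H$. By \eqref{Qdef},
\begin{equation}\label{invar}
\sigma\tilde\alpha-\tilde\alpha=n\tau Q_\sigma[\pi].
\end{equation}
So the reductions $\alpha,\beta\in H/nH$ are $\gK$-invariant. We write $\psi=\psi_{\alpha,\beta}$.

\begin{lemma}\label{trace}
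Put $d_4=4$ and $d_3=2$. Then
\[ \psi(\sigma)\equiv\pm d_m\Tr_{\OO/R}(\delta\tr X_\sigma)\pmod n. \]
\end{lemma}

\begin{proof}
The adjoint of $\tau$ is $-\gamma^{-1}\tau$, and $-\gamma^{-1}\tau D\equiv\NN\pmod n$. Also $\NN=\phi^*\phi_*$. Hence \eqref{invar} gives
\[ \psi(\sigma)\equiv\langle\tau Q_\sigma[\pi],D\delta J[\pi]\rangle\equiv\langle Q_\sigma[\pi],\NN\delta J[\pi]\rangle=2\langle X_\sigma[\pi],\delta[\pi]\rangle, \]
where the last pairing is taken on $C$. We compute it after tensoring with $\Q$. Write $(\ ,\ )$ for the cup product on $W$. The operator $\delta$ is skew-adjoint, so $(\delta x,\delta x')=m(x,x')$. Let $w_1,w_2$ be the pullbacks of a symplectic basis of $H^1(\overline E,R)$, so that $(w_1,w_2)=\deg\pi$. Then
\[ \langle X_\sigma[\pi],\delta[\pi]\rangle=\pm\big((X_\sigma w_1,\delta w_2)-(X_\sigma w_2,\delta w_1)\big). \]

Suppose $h=2$. Let $\varepsilon$ be the involution of $C$ sending $(y,v)$ to $(e/y,e^2v/y^4)$ in case (I), and to $(1/y,v/y^3)$ in case (II). We have $\pi\varepsilon=\pi$ and $\varepsilon\rho=\rho^{-1}\varepsilon$. So $\varepsilon$ fixes the $w_k$ and negates the $\delta w_k$. It follows that the $w_k$ are orthogonal to the $\delta w_l$, and that $w_1,w_2$ is a basis of $W\otimes\Q$ over $\OO\otimes\Q$. Write $\tr X_\sigma=x'+x''\delta$ with $x',x''\in R\otimes\Q$. Expanding $X_\sigma$ in this basis gives
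\[ \langle X_\sigma[\pi],\delta[\pi]\rangle=\pm mx''\deg\pi. \]
Since $\Tr(\delta\tr X_\sigma)=-2mx''$ and $\deg\pi=d_m$, the lemma follows.

Suppose $h=1$, so that $m=4$, $\deg\pi=2$, and $X_\sigma=x'+x''\delta$ is a scalar. We have $\langle[\pi],\delta[\pi]\rangle=0$, because the pairing is symmetric and $\delta$ is skew-adjoint. Also $\langle\delta[\pi],\delta[\pi]\rangle=\pm2m\deg\pi$. Thus $2\langle X_\sigma[\pi],\delta[\pi]\rangle=\pm8mx''$, as required.
\end{proof}

Next we recover $\tr X_\sigma$ from a determinant. Let $\OO'$ be a commutative ring. For $x=\sum x_j\gamma^j\in\OO'[G]$ define the moments $\MM_k(x)=\sum j^kx_j\in\OO'/n\OO'$. If $\MM_0(x)$ is a unit, define the \textbf{variance}
\[ \var(x)=\frac{\MM_2(x)}{\MM_0(x)}-\Big(\frac{\MM_1(x)}{\MM_0(x)}\Big)^2. \]
As in probability theory, $\var(xx')=\var(x)+\var(x')$, and $\var$ vanishes on $\OO'^\times G$. In the same way one defines the \textbf{covariance} $\cov(x)$ for $x\in\OO'[G\times G]$ with unit augmentation. It too is additive on products.

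\begin{lemma}\label{det}
We have $8\tr X_\sigma=8\var\big(\det_{\OO[G]}(\sigma\mid M)\big)$ in $\OO/n\OO$.
\end{lemma}

\begin{proof}
Use the chosen basis of $M$ and its image in $W$ to regard $J$ and $Q_\sigma$ as matrices over $\OO[G]$. Modulo $\tau$ they are $2$ and $X_\sigma$. Let $\theta=\det(\sigma\mid M)/\det(\sigma\mid W)$, which has augmentation $1$. Taking determinants in \eqref{Qdef} gives
\[ \theta\det J\equiv\det J+2^{h-1}\tau^2\tr X_\sigma\pmod{\tau^3}. \]
For any $x$ we have $\MM_1(\tau^2x)=0$ and $\MM_2(\tau^2x)=2\MM_0(x)$. Applying $\MM_1$ and $\MM_2$ therefore gives
\[ 2^h\MM_1(\theta)=0,\qquad2^h\MM_2(\theta)+2\MM_1(\theta)\MM_1(\det J)=2^h\tr X_\sigma. \]
Multiply the second equation by $2^{3-h}$ and use the first.
\end{proof}

\subsection{The reciprocity law}
Define
\[ \eta_n=\prod_{j=1}^{n-1}\Big(\frac{1-\omega\zeta^j}{1-\omega^{-1}\zeta^j}\Big)^j, \]
and let $\kappa:\gK\ra\Z/n\Z$ be its Kummer character: $\sigma(\eta_n^{1/n})=\zeta^{\kappa(\sigma)}\eta_n^{1/n}$. Note that $\kappa$ does not depend on $E$.

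\begin{theorem}\label{recip}
For every $\sigma\in\gK$ we have $8\psi(\sigma)=\pm2^{10}\kappa(\sigma)$ in case \textup{(I)}, and $8\psi(\sigma)=\pm288\kappa(\sigma)$ in case \textup{(II)}.
\end{theorem}

\begin{proof}
It suffices to take $\sigma=\Frob_\qq$, for $\qq$ outside a finite set of primes. Let $\F$ be the residue field, with $q$ elements. For $x\in\F^\times$ define $\ell(x)\in\Z/n\Z$, $[x]\in G$ and $\chi(x)\in\OO^\times$ by
\[ x^{(q-1)/n}=\zeta^{\ell(x)},\qquad[x]=\gamma^{\ell(x)},\qquad\chi(x)=\rho^k\ \text{ if }\ x^{(q-1)/m}=\omega^k. \]
Extend $\chi$ and its powers by zero at $0$. Since $m$ and $n$ are coprime, $\sum_{x\ne0}\chi(x)[x]=0$. Also $\kappa(\Frob_\qq)=\ell(\eta_n)$.

\emph{Step 1: the determinant is a Jacobi sum.} The characteristic polynomial of Frobenius on $M$ is the $L$-function of the abelian cover $Y$ of the $u$-line. By the Euler product, the determinant of geometric Frobenius is
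\[ (-1)^h\sum_g\chi\Big(\prod_{g(x)=0}\frac{(x-u_1)(x-u_2)}{x}\Big)\Big[\prod_{g(x)=0}\frac xa\Big]. \]
Here $g$ runs over the monic polynomials of degree $h$ over $\F$ which do not vanish at $0,u_1,u_2$. Depending on conventions, one may have to invert $\rho$ and $\gamma$ in this formula. That will only change a sign below, as will the passage to arithmetic Frobenius.

We claim that, up to a factor in $\OO^\times G$, the sum is
\[ \cJ=\sum_{x\ne0,1}\chi^{-1}(x)\chi^2(1-x)[x]. \]
For $h=1$, write the root of $g$ as $u_1x$. For $h=2$, put
\[ x_0=\frac{g(0)}{u_1u_2},\qquad x_1=\frac{g(u_1)}{u_1(u_1-u_2)},\qquad x_2=\frac{g(u_2)}{u_2(u_2-u_1)}. \]
By Lagrange interpolation this identifies the monic quadratics with the solutions of $x_0+x_1+x_2=1$. The summand is a constant times $\chi(x_1x_2/x_0)[x_0]$. Summing over $x_1,x_2$ with $x_0$ fixed gives $\chi^2(1-x_0)$ times the Jacobi sum $\sum_x\chi(x(1-x))$, which is a unit of $\OO$. This proves the claim.

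\emph{Step 2: the variance of $\cJ$.} Let $\OO'=\OO\otimes\Z[\mu_l]$, where $l$ is the characteristic of $\F$, and let $\mathbf e$ be a nontrivial additive character of $\F$ with values in $\OO'$. Put
\[ g_k=\sum_{x\ne0}\chi^k(x)\mathbf e(x)[x]\in\OO'[G]. \]
The augmentation $g_k^\circ$ of $g_k$ is a Gauss sum or $-1$, hence a unit. Expand the left sides below as sums over pairs $(x_1,x_2)$, and group the pairs according to $x_1+x_2$. The terms with $x_1+x_2=0$ cancel, and we obtain
\[ g_{-1}\,g_2^\circ=\cJ\,g_1,\qquad g_1\otimes g_0=\Big(\sum_{x\ne0,1}\chi(x)\,[x]\otimes[1-x]\Big)\Delta(g_1), \]
where $\Delta:G\ra G\times G$ is the diagonal.

Take covariances in the second identity. The left side gives $0$, and $\Delta(g_1)$ gives $\var(g_1)$. The sum in parentheses has augmentation $-1$, and its first moment in the first variable is $\sum\chi(x)\ell(x)=0$. So its covariance is $-\sum\chi(x)\ell(x)\ell(1-x)$. We conclude that
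\[ \var(g_1)=\sum_{x\ne0,1}\chi(x)\ell(x)\ell(1-x). \]
The same argument applies to $g_{-1}$, with $\chi^{-1}$ in place of $\chi$. The first identity now gives
\[ \var(\cJ)=\sum_{x\ne0,1}\big(\chi^{-1}(x)-\chi(x)\big)\ell(x)\ell(1-x). \]

\emph{Step 3: the cyclotomic unit.} Group the $x$ according to the value $x^{(q-1)/mn}=\omega^k\zeta^j$. On such a group $\chi(x)=\rho^{kn}$ and $\ell(x)=mj$. Only $k=\pm1$ contributes, and then the product of $1-x$ over the group is $1-\omega^k\zeta^j$. Since $n\equiv\pm1\pmod m$, we find
\[ \var(\cJ)=\pm m\delta\,\ell(\eta_n). \]
By Lemmas \ref{trace} and \ref{det},
\[ 8\psi(\Frob_\qq)=\pm8md_m\Tr(\delta^2)\,\ell(\eta_n)=\pm16m^2d_m\,\kappa(\Frob_\qq). \qedhere \]
\end{proof}

\subsection{The cyclotomic unit}\label{units}
We use three known results. Let $p$ be an odd prime.
\begin{itemize}
\item[(a)] (Tate \cite{Tate}) The group $K_2(\Z[i])$ is trivial.
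\item[(b)] (Keune \cite[Thm.~5.4]{Keune}) If $k$ is a number field and $F=k(\mu_p)$, then $(\Cl(\OO_F[1/p])\otimes\mu_p)^{\Gal(F/k)}$ embeds in $K_2(\OO_k)/p$.
\item[(c)] (Mazur--Wiles \cite[Ch.~1, \S10]{MW}; the Gras conjecture) Consider a real abelian field of degree prime to $p$, and a nontrivial character $\nu$ of its Galois group with values in $\Z_p^\times$. The $\nu$-part of the $p$-class group has the same order as the $\nu$-part of the $p$-primary component of the units modulo the cyclotomic units.
\end{itemize}

\begin{lemma}\label{unit}
In case \textup{(I)}, $\eta_n$ is not a $p$th power in $\Q^{\mathrm{ab}}$ for any prime $p\mid n$. In case \textup{(II)}, $\eta_n$ is not an eighth power in $\Q^{\mathrm{ab}}$.
\end{lemma}

\begin{proof}
Let $n=kn'$. The product of $1-\omega\zeta^j$ over the $j$ in a class $j_0$ modulo $n'$ is $1-\omega^k\zeta^{kj_0}$, and $\omega^k=\omega^{\pm1}$. So $\eta_n\equiv\eta_{n'}^{\pm1}$ modulo $n'$th powers, where $\eta_{n'}$ is formed with $\zeta^k$. We may therefore assume that $n=p$ in case (I) and $n=8$ in case (II).

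\emph{Case} (I). Let $F=\Q(\mu_{4p})$, with Galois group $(\Z/4p\Z)^\times$. Let $\nu$ be the $\Z_p^\times$-valued character with
\[ \nu(j)\equiv(-1)^{(j-1)/2}j^{-1}\pmod p. \]
It is even and has conductor $4p$. The $\nu$-part of the cyclotomic units is generated by the $\nu$-component of $1-\omega\zeta$. Modulo $p$th powers, $\eta_p$ is this component raised to the power $2(p-1)$.

On $\Gal(F/\Q(i))$ the character $\nu$ is nontrivial, and modulo $p$ it is the inverse of the cyclotomic character. By (a) and (b), the $\nu$-part of $\Cl(\OO_F[1/p])\otimes\Z_p$ is zero. The primes above $p$ are fixed by $\Gal(F/\Q(i))$, so the $\nu$-part of $\Cl(\OO_F)\otimes\Z_p$ is zero as well. Apply (c) to the real subfield of $F$, which has degree $p-1$. It shows that the $\nu$-component of $1-\omega\zeta$ generates the $\nu$-part of $\OO_F^\times\otimes\Z_p$, which is free of rank one. Hence $\eta_p\notin F^{\times p}$.

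The field $F(\eta_p^{1/p})$ is Galois over $\Q$. An element $j$ acts on its Galois group over $F$ by $j\nu(j)^{-1}$, which is $-1$ for $j=-1$. So this field is not abelian over $\Q$.

\emph{Case} (II). After conjugating, take $\omega=\exp(2\pi i/3)$ and $\zeta=\exp(2\pi i/8)$. Put
\[ r_j=\frac{|1-\omega\zeta^j|}{|1-\omega^{-1}\zeta^j|}\in\Q^{\mathrm{ab}}. \]
Then $r_{-j}=r_j^{-1}$, $r_jr_{j+4}=r_{2j}^{-1}$ and $r_2=2+\sqrt3$. In particular $r_4=1$ and $r_3=r_1r_2$, so
\[ |\eta_8|=r_1^{-6}r_2^{-4}r_3^{-2}=r_1^{-8}r_2^{-6}. \]
The quotient $\eta_8/|\eta_8|$ is a root of unity. If $\eta_8$ were an eighth power in $\Q^{\mathrm{ab}}$, then the positive fourth root of $r_2$ would lie in $\Q^{\mathrm{ab}}$, and so would be totally real. But its square $(\sqrt6+\sqrt2)/2$ has a negative conjugate.
\end{proof}

\subsection{Proof of Theorem \ref{MT2}}
We are in case (I) with $n=P$. Let $p\mid P$. By Lemma \ref{unit}, $\eta_P$ is not a $p$th power in $K_{\mathrm{ab}}$. Since $[K:K_{\mathrm{ab}}]$ is prime to $p$, it is not a $p$th power in $K$. Hence $\kappa$ has order $P$, and by Theorem \ref{recip} so does $\psi$.

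Corollary \ref{appl} gives infinitely many $\qq$, and for each of them an element $z_0$, such that $(\Z/P\Z)^2$ is a direct summand of $\Sha(L,E)$, where
\[ L=K[y]/(y^m-f(z_0)). \]
If $a,u_1,u_2$ are units at $\qq$, then $\ord_\qq f(z_0)=-n$ by \eqref{Ydef}, and this is prime to $m$. So $L/K$ is a cyclic field extension of degree $m$, totally ramified at $\qq$. As $\qq$ varies, infinitely many different fields occur. \qed

\subsection{Proof of Theorem \ref{MT3}}
Take $E:w^2=x^3+4x$. Since $-4=(1+i)^4$, this curve is isomorphic over $K$ to $w^2=x^3-x$. We are in case (I) with $n=P$ and $u_1=u_2=a=b=1$, so that
\[ f(z)=(z^P-1)^2/z^P. \]
As above, $\psi$ has order $P$. Choose $\qq\notin S$ with $\psi(\Frob_\qq)$ of order $P$. Then choose $s\in K$ with a simple pole at $\qq$ and no other pole, such that $z_0=s^2$ lies in every $\Omega_v$. With $d=s^P-s^{-P}$ we have $f(z_0)=d^2$ and $\ord_\qq d=-P$. Thus $d$ is not a square, infinitely many square classes arise as $\qq$ varies, and
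\[ L=K[y]/(y^2-d)\times K[y]/(y^2+d)\cong K(\sqrt d)\times K(\sqrt d). \]

The sum in Proposition \ref{pencil} is now $2\psi(\Frob_\qq)$, which still has order $P$. As in the proof of Corollary \ref{appl}, the classes $\alpha(z_0)$ and $\beta(z_0)$ generate a direct summand $\cA\cong(\Z/P\Z)^2$ of $\Sha(L,E)$. The automorphism $\rho^2$ acts as $-1$ on $\alpha$ and $\beta$, and it induces the nontrivial automorphism of each factor of $L$. Let $E^d$ be the twist of $E$ by $d$. The $(-1)$-eigenspace of the odd part of $\Sha(K(\sqrt d),E)$ is the odd part of $\Sha(K,E^d)$. So $\cA$ is a direct summand of $\Sha(K,E^d)^2$.

By Cassels \cite{CasselsIV}, each primary part of $\Sha(K,E^d)$ is the sum of a divisible group and two copies of a finite group. If $p^k$ exactly divides $P$, that finite group must have a summand $\Z/p^k\Z$. The theorem follows. \qed

\subsection{Proof of Theorem \ref{MT1}}
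Over $K(E[6])$ the curve $E$ has a model as in case (I). For each point of order $3$ it also has a model $y^2+a_1xy+a_3y=x^3$ with that point at the origin. If $a_1=0$, the point is fixed by an automorphism of order $3$, and this can happen for at most two of the eight points. So we may assume $a_1\ne0$. Completing the square and rescaling gives the model of case (II), with $t=-27a_3/a_1^3$. Let $K_1$ be obtained from $K(E[6])$ by adjoining $\sqrt{t(t+1)}$. Then $[K_1:K]\le576$.

Write $P=P_1P_2$ and $[K_1:\Q]=l_1l_2$, with $P_1,l_1$ odd and $P_2,l_2$ powers of $2$. Put
\[ n_1=3^rl_1P_1,\qquad n_2=2^7\,4^rl_2P_2,\qquad K_2=K_1(\mu_{n_1n_2}). \]
Over $K_2$ we are in case (I) with $n=n_1$, and in case (II) with $n=n_2$. Moreover
\[ [K_2:K(\mu_P)]\le576\,\frac{n_1n_2}{P}\le576^2\cdot2^7\cdot12^r\,[K:\Q]. \]
By Lemma \ref{unit}, over $\Q(\mu_{n_1n_2})$ the character $\kappa$ has order $n_1$ in case (I), and order at least $n_2/4$ in case (II). The degree of $K_2$ over this cyclotomic field divides $l_1l_2$. By Theorem \ref{recip}, the order of $\psi$ over $K_2$ is therefore divisible by $P'$, where $P'=3^rP_1$ in case (I) and $P'=4^rP_2$ in case (II).

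In each case, apply Corollary \ref{appl} $r$ times, always choosing $\qq$ unramified in the fields already constructed. As in the proof of Theorem \ref{MT2}, we get cyclic extensions $L_1,\dots,L_r$ of $K_2$ of degree $m$, each totally ramified at its prime $\qq$. So their compositum has Galois group $(\Z/m\Z)^r$. We also get subgroups $\cA_j\subset\Sha(L_j,E)[n]$ containing $(\Z/P'\Z)^2$.

Since $m$ is prime to $n$, each $\cA_j$ injects into $\Sha(L_1\cdots L_r,E)$. The norm element of the $j$th factor of the Galois group kills $\cA_j$, because $\Phi_m(\rho)$ kills $\alpha$ and $\beta$. It acts on every other $\cA_k$ as multiplication by $m$. Hence the sum of the $\cA_j$ is direct.

We have found extensions $L'$ and $L''$ of $K_2$, of degrees $4^r$ and $3^r$, with
\[ (\Z/3^rP_1\Z)^{2r}\subset\Sha(L',E),\qquad(\Z/4^rP_2\Z)^{2r}\subset\Sha(L'',E). \]
Let $L=L'L''$. The kernel of restriction from $L'$ to $L$ is killed by $3^r$. So the image of the first subgroup has $(\Z/P_1\Z)^{2r}$ as a quotient, and hence as a subgroup. Likewise the image of the second contains $(\Z/P_2\Z)^{2r}$. Thus $(\Z/P\Z)^{2r}\subset\Sha(L,E)$, and
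\[ [L:K(\mu_P)]\le576^2\cdot2^7\cdot144^r\,[K:\Q]. \]
The primes $\qq$ can be taken arbitrarily large, so there are infinitely many such $L$. \qed

\subsection{Remarks about ramification}
The classes of Clark and Sharif are defined over $K$. They are locally nontrivial at certain primes, and $L$ is chosen to have ramification index $P$ at those primes. The classes in Theorem \ref{MT2} behave quite differently. They have corestriction zero, so no nonzero multiple of them comes from $K$. They are locally trivial because they are fibres of unramified torsors on a complete curve, taken near a point where the torsors vanish. The ramification indices of $L/K$ divide $4$, and whether the construction succeeds is decided by the $P$th power residue symbol of $\eta_P$ at a single prime.

\section{Further problems}

\begin{prob}
Is there a constant $d$ such that, for every prime $p$, some elliptic curve over a number field of degree at most $d$ has an element of order $p$ in $\Sha$?
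\end{prob}

\noindent
The roots of unity enter our argument in \S\ref{classes}, where we need $\gK$ to commute with $\gamma$. Without them, the natural coefficient module for $\alpha$ is $E[n]\otimes\mu_n$, and we do not know how to remove this twist.

\begin{prob}
Can the degree in Theorem \ref{MT1} be made independent of $r$ as well as $P$? Can it at least be made polynomial in $r$?
\end{prob}

\begin{prob}
Prove Theorem \ref{MT3} for every elliptic curve over $K$, allowing arbitrary $d$.
\end{prob}

\noindent
By Corollary \ref{appl} it would suffice to find a double cover $Y\ra\PP^1$, with a rational ramification point, carrying two classes whose character $\psi$ has order $P$. In Theorem \ref{MT3} the second class comes from complex multiplication.

\begin{prob}
Extend Theorem \ref{MT1} to abelian varieties, with a bound that depends on the variety but not on $P$.
\end{prob}

\end{document}
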